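\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}

\title[The prescribed-vertex threshold for every cycle length]{The Prescribed-Vertex Semidegree Threshold for Directed Cycles of Every Length in Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C20; Secondary 05C35, 05C38}
\keywords{oriented graph, prescribed vertex, directed cycle, minimum semidegree, circumference}

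\begin{document}

\begin{abstract}
For all sufficiently large $n$ and every $4\le\ell\le n$, we determine
the least minimum semidegree that puts every vertex of an $n$-vertex
oriented graph on a directed cycle of length $\ell$.  It equals
\[
  \max\left\{\left\lceil\frac n3\right\rceil,
             \left\lceil\frac{3\ell-4}8\right\rceil\right\}
\]
when $3\mid\ell$; for other lengths the first term is
$\lfloor n/3\rfloor+1$.  Hence the hypothesis $n\ge45q-8$ in Lyu's
theorem on $3q$-cycles can be weakened to $n\ge27q/8+O(1)$, and the
coefficient $27/8$ is optimal.  This answers a question of Lyu.  We also
show that, in a large oriented graph with minimum semidegree
$d\ge(1/4+\alpha)n$, every vertex lies on a cycle of length at least
$\min\{n,(8d+2)/3\}$.  This bound is sharp as well.
\end{abstract}

\maketitle

\section{Introduction}

A digraph is an \emph{oriented graph} if it has no loops and at most one
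arc between any two vertices.  Its \emph{minimum semidegree}
$\delta^0(G)$ is the smallest of all its indegrees and outdegrees.
Paths and cycles are always directed, and $C_\ell$ is the cycle of
length $\ell$.  Following Lyu~\cite{Lyu}, we write $\tau^v_\ell(n)$ for
the smallest integer $d$ with the property that, in every oriented graph
$G$ of order $n$ with $\delta^0(G)\ge d$, each vertex lies on a copy of
$C_\ell$.

Put
\[
  \sigma_\ell(n)=
  \begin{cases}
    \lceil n/3\rceil,&\text{if }3\mid\ell,\\
    \lfloor n/3\rfloor+1,&\text{if }3\nmid\ell.
  \end{cases}
\]
Kelly, K\"uhn and Osthus~\cite{KKO} showed that
$\sigma_\ell(n)\le\tau^v_\ell(n)\le\lfloor n/3\rfloor+1$ whenever
$\ell\ge4$ and $n\ge10^{10}\ell$.  Lyu~\cite{Lyu} proved that
$\tau^v_{3q}(n)=\lceil n/3\rceil$ for $q\ge2$ and $n\ge45q-8$, and that
the upper bound of~\cite{KKO} already holds for $\ell\ge7$ and
$n\ge15\ell-60$.  The threshold is therefore known for lengths up to
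about $n/15$.  Lyu asked for the least $\gamma$ such that
$n\ge\gamma q+O(1)$ is enough in the theorem on $3q$-cycles.

At the other end of the range, Keevash, K\"uhn and
Osthus~\cite{KKOexact} proved that
$\tau^v_n(n)=\lceil(3n-4)/8\rceil$ for large $n$, matching a
construction of H\"aggkvist~\cite{Hag}.  The same semidegree gives all
lengths $4\le\ell\le n$ through every vertex~\cite{KKO}.  For
$n/15<\ell<n$, these results place $\tau^v_\ell(n)$ between roughly
$n/3$ and $3n/8$.  We find its exact value.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property.  Let $n\ge n_0$
and $4\le\ell\le n$, and let $G$ be an oriented graph of order $n$ with
\[
  \delta^0(G)\ge
  \max\left\{\sigma_\ell(n),\left\lceil\frac{3\ell-4}8\right\rceil\right\}.
\]
Then each vertex of $G$ lies on a copy of $C_\ell$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
For $n\ge n_0$ and $4\le\ell\le n$,
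\[
  \tau^v_\ell(n)=
  \max\left\{\sigma_\ell(n),\left\lceil\frac{3\ell-4}8\right\rceil\right\}.
\]
\end{corollary}

The constant $n_0$ does not depend on $\ell$.  Thus the one-third
threshold persists up to $\ell=8n/9+O(1)$ and no further, and the answer
to Lyu's question is $\gamma=27/8$.  For large $q$ we also obtain the
exact additive term.

\begin{corollary}\label{cor:gamma}
We have $\tau^v_{3q}(n)=\lceil n/3\rceil$ for all $q\ge2$ and
$n\ge27q/8+n_0$.  If $n\ge3q\ge n_0$, then
\[
  \tau^v_{3q}(n)=\left\lceil\frac n3\right\rceil
  \quad\text{if and only if}\quad
  n\ge3\left\lceil\frac{9q-4}8\right\rceil-2.
\]
\end{corollary}

If we ask only for a long cycle, the proof works well below semidegree
$n/3$.  It extends the theorem of~\cite{KKOexact} to a sharp bound on
the circumference.

\begin{theorem}\label{thm:circ}
For every $\alpha>0$ there is an integer $n_1$ such that, if $G$ is an
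oriented graph of order $n\ge n_1$ and
$d=\delta^0(G)\ge(1/4+\alpha)n$, then each vertex of $G$ lies on a cycle
of length at least $\min\{n,\lceil(8d+2)/3\rceil\}$.
\end{theorem}

Proposition~\ref{prop:construction} shows that this length cannot be
increased.  The disjoint union of two regular tournaments of equal order
shows that $1/4$ cannot be decreased.

We have not computed $n_0$.  A separate short argument gives an explicit
order bound with a larger coefficient.

\begin{theorem}\label{thm:explicit}
Let $\ell\ge19$ and $n\ge10\ell/3+170$.  In an oriented graph $G$ of
order $n$ with $\delta^0(G)\ge\sigma_\ell(n)$, each vertex lies on a
copy of $C_\ell$.
\end{theorem}

For $\ell=3q$ with $q\ge7$, this replaces $45q-8$ by the smaller number
$10q+170$.

Several neighbouring problems have been solved when no vertex is
prescribed.  For fixed $\ell\ge4$ and large $n$, Grzesik and
Volec~\cite{GV} found the semidegree threshold for containing $C_\ell$,
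and Grzesik, Jaworska and Kuc~\cite{GJK} found the outdegree threshold
for all sufficiently large fixed $\ell$.  At semidegree about $3n/8$,
Wang, Wang and Zhang~\cite{WWZ} obtained arbitrarily oriented cycles,
and Zhou, Wang and Yan~\cite{ZWY} obtained cycle factors with a bounded
number of cycles.  None of these results gives cycles of linear length
at semidegree substantially below $3n/8$.

The proof of Theorem~\ref{thm:main} starts from cycle packings.  By
duality for weighted bipartite matchings, a packing of the required size
can be obstructed only by a four-part partition like that of
H\"aggkvist.  We remove large packings one at a time.  If this goes on
for $\sqrt n$ rounds, the removed arcs contain a few long paths, which
we join into a cycle.  Transitive triangles then adjust its length, as
the butterflies do in~\cite{KKO,Lyu}.  If the process stops early, the
graph is close to the four-part example, and an exact count produces the
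cycle.  This branch follows the stability approach of~\cite{KKOexact}.
Finally, a graph with few disjoint transitive triangles is almost a
blow-up of $C_3$, and there a short cycle can be lengthened three
vertices at a time.

For Theorem~\ref{thm:main} we need the results of~\cite{KKO,Lyu} only
for bounded lengths.  For lengths close to $n$ we use the robust
expansion theorem of K\"uhn, Osthus and Treglown~\cite{KOT}.
Sections~\ref{sec:prelim} and~\ref{sec:packing} develop the tools, and
Sections~\ref{sec:four}--\ref{sec:main} treat the three branches.

\section{Linking and preliminary results}\label{sec:prelim}

The order of $G$ is $|G|$.  We say that $u$ \emph{dominates} $v$ if $uv$
is an arc, and we use $N^\pm(v)$ and $d^\pm(v)$ for the neighbourhoods
and degrees of $v$.  For vertex sets $X$ and $Y$, which may overlap,
$e(X,Y)$ counts the arcs with tail in $X$ and head in $Y$, and
$e(X)=e(X,X)$.  In an oriented graph $e(X)\le\binom{|X|}2$, so every
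nonempty set $X$ contains a vertex with fewer than $|X|/2$
outneighbours in $X$.  A \emph{transitive triangle} is a path $uvw$
together with the arc $uw$.  If a cycle contains this path and has
length at least four, then omitting $v$ shortens the cycle by one.

We quote three results.  The first combines
\cite[Lemmas~16 and~17]{KKO} with
\cite[Theorem~1.1 and Corollary~2.7]{Lyu}.

\begin{theorem}[Kelly, K\"uhn and Osthus; Lyu]\label{thm:short}
Let $\ell\ge4$ and $n\ge15\ell$.  In an oriented graph $G$ of order $n$
with $\delta^0(G)\ge\sigma_\ell(n)$, each vertex lies on a copy of
$C_\ell$.
\end{theorem}

The second is needed only for Theorem~\ref{thm:explicit}.

\begin{lemma}[{\cite[Lemma~2.5(ii)]{Lyu}}]\label{lem:lyu}
Let $r\ge0$ be an integer, and let $G$ be an oriented graph of order
$n\ge15r+7$ with $\delta^0(G)\ge n/3$.  After the deletion of any $r$ or
fewer vertices, there is a path of length $3$, $4$, or $5$ from each
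remaining vertex to each other one.
\end{lemma}

For a digraph $H$ of order $N$ and $S\subseteq V(H)$, let $RN^+_\nu(S)$
be the set of vertices with at least $\nu N$ inneighbours in $S$.  The
digraph is a \emph{robust $(\nu,\lambda)$-outexpander} if
$|RN^+_\nu(S)|\ge|S|+\nu N$ whenever $\lambda N<|S|<(1-\lambda)N$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{thm:KOT}
There is $\lambda_0>0$ such that, for all
$0<\nu\le\lambda\le\lambda_0$, every sufficiently large robust
$(\nu,\lambda)$-outexpander $H$ with $\delta^0(H)\ge|H|/4$ is
Hamiltonian.
\end{theorem}

We also use Hoeffding's inequality, the theorems of Hall, K\"onig and
Egerv\'ary on bipartite graphs (see~\cite{Sch}), and Ghouila-Houri's
theorem~\cite{GH} that a digraph $H$ with $\delta^0(H)\ge|H|/2$ is
Hamiltonian.

Our connections will run through a random reservoir, a device taken
from the work of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.  The
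distance estimate in the proof is of a familiar kind;
compare~\cite{KKO,GV}.

\begin{lemma}\label{lem:reservoir}
For every $0<\alpha\le1/4$ there is a positive integer $K=K(\alpha)$
such that the following holds for each $0<\theta<1$ and all sufficiently
large $n$.  Let $G$ be an oriented graph of order $n$ with
$\delta^0(G)\ge(1/4+\alpha)n$.  Then there is a set $R$ of
$\lceil\theta n\rceil$ vertices such that, for all distinct
$u,v\in V(G)$ and every $W\subseteq R$ with $|W|\le\alpha\theta n/2$,
some $u$--$v$ path of length at most $K$ has all its internal vertices
in $R\setminus W$.
\end{lemma}

\begin{proof}
Choose $R$ uniformly at random.  By Hoeffding's inequality, with
positive probability every vertex has at least $(1/4+3\alpha/4)|R|$
outneighbours and at least as many inneighbours in $R$.  Fix such a set.
The graph $H=G[(R\setminus W)\cup\{u,v\}]$ has at most $|R|+2$ vertices
and minimum semidegree at least $\delta:=(1+\alpha)|R|/4$.

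Let $X_i$ be the set of vertices at distance at most $i$ from $u$ in
$H$.  Some vertex of $X_i$ has at least $\delta-|X_i|/2$ outneighbours
outside $X_i$, so $|X_{i+1}|\ge\delta+|X_i|/2$.  By induction,
$|X_i|\ge2\delta(1-2^{-i})$.  For $i=\lceil\log_2(4/\alpha)\rceil$ this
gives
\[
  |X_i|\ge\left(1+\frac\alpha2\right)\frac{|R|}2>\frac{|H|}2.
\]
In the same way, more than half of the vertices of $H$ reach $v$ in at
most $i$ steps.  Hence $K=2i$ works.
\end{proof}

\section{Cycle packings and four-part partitions}\label{sec:packing}

A \emph{cycle packing} is a family of vertex-disjoint cycles.  Let
$p(G)$ be the largest number of vertices covered by a cycle packing in
$G$.

A \emph{four-part partition} of an oriented graph $G$ of order $n$ is an
ordered partition $(A,B,C,D)$ of $V(G)$, with empty parts allowed.  We
always write
\[
  a=|A|,\quad b=|B|,\quad c=|C|,\qquad S=A\cup D,\qquad T=C\cup D.
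\]
Any two sets $S,T\subseteq V(G)$ arise from exactly one such partition.
Its \emph{weight} is
\[
  w=a+2b+c=n+b-|D|=2n-|S|-|T|.
\]
The \emph{charge} of an arc $uv$ is $\one_S(u)+\one_T(v)-1$.  The arc is
\emph{positive}, \emph{neutral}, or \emph{negative} according as its
charge is $1$, $0$, or $-1$.  Let $g=e(S,T)$ be the number of positive
arcs.

The charges on a cycle $F$ add up to
\begin{equation}\label{eq:charge}
  |V(F)\cap S|+|V(F)\cap T|-|V(F)|=|V(F)\cap D|-|V(F)\cap B|.
\end{equation}
The same holds for a path $F$ from $A$ to $D$, since an arc from $D$ to
$A$ would be neutral.  In particular, if $g=0$, then a cycle has at most
$b$ vertices in $D$, and so has length at most $w$.

Let $d=\delta^0(G)$.  Summing outdegrees over $A$ and over $D$, and
indegrees over $C$ and over $D$, we get
\begin{align}
  da&\le e(A)+e(A,B)+g,& dc&\le e(C)+e(B,C)+g,\label{eq:AC}\\
  d|D|&\le e(D,A)+e(D,B)+g,& d|D|&\le e(C,D)+e(B,D)+g.\label{eq:D}
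\end{align}
Since $G$ is oriented, it follows that
\begin{equation}\label{eq:three}
\begin{gathered}
  a+2b\ge2d+1-\frac{2g}a,\qquad
  c+2b\ge2d+1-\frac{2g}c,\\
  a+b+c\ge2d-\frac{2g}{|D|},
\end{gathered}
\end{equation}
each inequality being valid when its denominator is nonzero.  The
quantity $(8d+2)/3$ comes from~\eqref{eq:three} and the identity
\begin{equation}\label{eq:identity}
  3w=(a+2b)+(c+2b)+2(a+b+c).
\end{equation}

The next lemma says that, below $3\delta^0$, four-part partitions are
the only obstruction to a large packing.

\begin{lemma}\label{lem:dual}
If $H$ is an oriented graph with $p(H)<\min\{|H|,3\delta^0(H)\}$, then
$H$ has a four-part partition with no positive arc and with weight at
most $p(H)$.
\end{lemma}

\begin{proof}
Take two copies $v^+,v^-$ of each vertex.  Join $u^+$ to $v^-$ by an
edge of weight one for each arc $uv$, and join $v^+$ to $v^-$ by an edge
of weight zero for each vertex $v$.  The perfect matchings of this
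bipartite graph correspond to the cycle packings of $H$, and their
maximum weight is $p(H)$.  By Egerv\'ary's theorem, there are integer
vertex potentials with total $p(H)$ such that the weight of each edge is
at most the sum of the potentials of its ends.  Denote the potentials of
$v^+$ and $v^-$ by $-l_v$ and $r_v$.  Then
\begin{equation}\label{eq:potentials}
  l_v\le r_v\ \text{ for all }v,\qquad
  l_u<r_v\ \text{ for all arcs }uv,\qquad
  \sum_v(r_v-l_v)\le p(H).
\end{equation}

Put $s=\min_vr_v$ and $t=\max_vl_v$.  As $p(H)<|H|$, some vertex has
$l_v=r_v$, so $s\le t$.  Replace each $l_v$ by $\max\{l_v,s-1\}$ and
each $r_v$ by $\min\{r_v,t+1\}$.  This preserves $s$, $t$,
and~\eqref{eq:potentials}.  Define
\begin{align*}
  X&=\{v:r_v=t+1\},& A&=\{v\in X:l_v=t\},\\
  Y&=\{v:l_v=s-1\},& C&=\{v\in Y:r_v=s\}.
\end{align*}
A vertex $u$ with $l_u=t$ has all its outneighbours in $X$.  If $A$ is
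nonempty, choose $u\in A$ with fewer than $|A|/2$ outneighbours in $A$;
otherwise choose any $u$ with $l_u=t$.  This gives the first of the
following inequalities, and the second is symmetric:
\begin{equation}\label{eq:ends}
  \frac{|A|}2+|X\setminus A|\ge\delta^0(H),\qquad
  \frac{|C|}2+|Y\setminus C|\ge\delta^0(H).
\end{equation}

Suppose that $s<t$.  Then $r_v-l_v$ equals $1$ on $A\cup C$, is at least
$2$ on $(X\setminus A)\cup(Y\setminus C)$, and is at least $3$ on
$X\cap Y$.  With~\eqref{eq:ends}, this yields
\[
  p(H)\ge|A|+\tfrac32|X\setminus A|+|C|+\tfrac32|Y\setminus C|
  \ge3\delta^0(H),
\]
contrary to the hypothesis.

Hence $s=t$.  Put $B=X\cap Y$ and $D=V(H)\setminus(X\cup Y)$.  On
$A,B,C,D$ the pair $(l_v,r_v)$ equals $(s,s+1)$, $(s-1,s+1)$, $(s-1,s)$,
and $(s,s)$, respectively.  By~\eqref{eq:potentials}, no arc goes from
$A\cup D$ to $C\cup D$, and $|A|+2|B|+|C|\le p(H)$.
\end{proof}

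A single packing may have too many cycles to be joined through a small
reservoir.  Many arc-disjoint packings, however, contain a system of few
paths of almost the same size.  The random labelling below is borrowed
from Alon's approach to linear arboricity; see~\cite[Chapter~5]{AS}.

\begin{lemma}\label{lem:paths}
Let $0<\varepsilon<1$, let $n$ be sufficiently large, and put
$k=\lceil\sqrt n\,\rceil$.  Suppose that an oriented graph of order at
most $n$ has $k$ arc-disjoint cycle packings, each covering at least
$L\ge0$ vertices.  Then it has a family of at most $\varepsilon n$
vertex-disjoint paths covering at least $L-\varepsilon n$ vertices.
\end{lemma}

\begin{proof}
In the union of the packings, each vertex $v$ has the same indegree and
outdegree $f(v)\le k$, and $\sum_vf(v)\ge kL$.  Put
$t=\lceil3/\varepsilon\rceil$ and $s=k^{2/3}$.  Give the vertices
independent uniform labels in $\mathbb Z/t\mathbb Z$, and let $F$
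consist of the arcs of the union along which the label increases by one.
Every cycle of $F$ has length divisible by $t$.

Both $d_F^+(v)$ and $d_F^-(v)$ are binomial with parameters $f(v)$ and
$1/t$.  Each differs from $f(v)/t$ by more than $s$ with probability at
most $2\exp(-2k^{1/3})=o(1/n)$.  We may thus fix the labels so that
\[
  |d_F^\pm(v)-f(v)/t|\le s\qquad\text{for every }v.
\]

Put $\Delta=\lfloor k/t+s\rfloor$.  Form a bipartite multigraph with an
edge $u^+v^-$ for each arc $uv$ of $F$, and with
$\Delta-\max\{d_F^+(v),d_F^-(v)\}$ parallel edges $v^+v^-$ for each $v$.
All its degrees lie between $\Delta-2s$ and $\Delta$.  By K\"onig's
theorem, it has a proper edge-colouring with $\Delta$ colours.  The arcs
of $F$ with colour $i$ form a vertex-disjoint union $F_i$ of cycles and
nontrivial paths.  Let $e_i$ be the number of these arcs and $\pi_i$ the
number of these paths.

If a path of $F_i$ starts at $v$, then colour $i$ is missing at $v^-$.
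Indeed, no arc entering $v$ has colour $i$, and no edge $v^+v^-$ has
colour $i$ because an arc leaving $v$ does.  At most $2s$ colours are
missing at $v^-$, so $\sum_i\pi_i\le2sn$.  Therefore
\[
  \sum_{i=1}^\Delta(e_i-t\pi_i)\ge\frac{kL}t-sn-2stn.
\]
Since $\Delta=(1+o(1))k/t$ and $s=o(k)$, some colour $i$ satisfies
$e_i-t\pi_i\ge L-\varepsilon n$.  Then $F_i$ covers at least
$L-\varepsilon n$ vertices.  As $e_i\le n$, it has at most $2n/t$ paths,
and it has at most $n/t$ cycles.  Delete one arc from each cycle.
\end{proof}

\section{The four-part branch}\label{sec:four}

This section deals with graphs that have a partition of small weight
with few positive arcs.  It is the only place where the exact bound
$\ell\le(8d+4)/3$ matters.

\begin{proposition}\label{prop:four}
There is $\mu_0>0$ such that the following holds for each
$0<\mu\le\mu_0$ and all sufficiently large $n$.  Let $G$ be an oriented
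graph of order $n$ with $d=\delta^0(G)\ge n/4$, and let
$\ell\le\min\{n,(8d+4)/3\}$ be an integer.  Suppose that $G$ has a
four-part partition with
\begin{equation}\label{eq:extremal}
  g\le\mu^2n^2,\qquad |D|\ge\mu n,\qquad w\le\ell+7\mu n.
\end{equation}
Then each vertex $x$ of $G$ lies on a copy of $C_\ell$.
\end{proposition}

\begin{proof}
We first show that the four parts form an almost complete blow-up of
$C_4$, and we reassign the vertices that do not fit.  If the new weight
is less than $\ell$, a matching of positive arcs makes up the
difference.  We put this matching on a short path and complete the path
with neutral arcs.

Put
\[
  m=\frac{2d}3\ge\frac n6,\qquad \rho=\sqrt\mu,\qquad \eta=\frac1{1000}.
\]
The constants implicit in $O(\cdot)$ are absolute, and $\mu_0$ is small
in terms of them.  The parts are ordered cyclically as $A,B,C,D$.  An
arc from one part to the next is called \emph{cyclic}.  Cyclic arcs are
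neutral, as are the arcs inside $A$, inside $C$, and between $B$ and
$D$.

\smallskip
\noindent\emph{Step 1: the approximate structure.}
By~\eqref{eq:three}, $a+b+c\ge2d-2\mu n$.  We also have
$a+2b\ge2d-3\mu n$.  For $a\ge\mu n$ this follows
from~\eqref{eq:three}, and for $a<\mu n$ it follows from the bound
$a+b\ge d-\mu n$ given by~\eqref{eq:D}.  Likewise,
$c+2b\ge2d-3\mu n$.  On the other hand,
\[
  3w\le3\ell+21\mu n\le8d+4+21\mu n.
\]
Hence all three brackets in~\eqref{eq:identity} equal $2d+O(\mu n)$.
Solving for $a,b,c$ and using $\ell\le n$, we find
\begin{equation}\label{eq:sizes}
  a,b,c=m+O(\mu n),\qquad \ell=4m+O(\mu n),\qquad |D|\ge m-O(\mu n).
\end{equation}

Now $a^2/2+ab=da+O(\mu n^2)$.  So~\eqref{eq:AC} forces
$e(A)\ge a^2/2-O(\mu n^2)$ and $e(A,B)\ge ab-O(\mu n^2)$, and the same
applies to $e(C)$ and $e(B,C)$.  Adding the inequalities
in~\eqref{eq:D} and using $e(B,D)+e(D,B)\le b|D|$ gives
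\[
  e(D,A)+e(C,D)\ge(a+c)|D|-O(\mu n^2).
\]
Thus only $O(\mu n^2)$ of the possible cyclic arcs are missing.
Finally, \eqref{eq:D} gives $e(D,B)\ge(d-a)|D|-g$ and
$e(B,D)\ge(d-c)|D|-g$.  Consequently,
\begin{equation}\label{eq:dense}
  e(A),\ e(C),\ e(B,D),\ e(D,B)\ \ge\ \frac{m^2}2-O(\mu n^2)
  \ \ge\ \frac{n^2}{80}.
\end{equation}

\smallskip
\noindent\emph{Step 2: adjusting the partition.}
We construct a new partition, again written $(A,B,C,D)$, and designate
all but $O(\rho n)$ vertices as \emph{typical}, so that the following
hold.
\begin{enumerate}
\item $a,b,c=m+O(\rho n)$ and $b\le|D|$.  Each of $e(A)$, $e(C)$,
$e(B,D)$, $e(D,B)$ is at least $n^2/100$.
\item A typical vertex dominates all but at most $\rho n$ typical
vertices of the next part, and is dominated by all but at most $\rho n$
typical vertices of the preceding part.
\item Every vertex sends neutral arcs to at least $\eta n/2$ typical
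vertices, and receives neutral arcs from at least $\eta n/2$ typical
vertices.
\item If $b<|D|$, then every vertex meets at most $3\eta n$ positive
arcs.
\end{enumerate}

Let $S_0,T_0$ be the sets $S,T$ of the original partition.  To begin
with, call a vertex typical if, in that partition, it meets at most
$\rho n$ positive arcs and at most $\rho n$ missing cyclic arcs.  By
Step~1, only $O(\rho n)$ vertices are not typical.  Set
\[
  S=\{v:|N^+(v)\cap T_0|<\eta n\},\qquad
  T=\{v:|N^-(v)\cap S_0|<\eta n\}.
\]
A typical vertex in $S_0$ belongs to $S$.  A typical vertex outside
$S_0$ does not, because the next part is contained in $T_0$.  The
corresponding statements hold for $T_0$ and $T$.  Hence typical vertices
keep their parts in the partition determined by $S$ and $T$.  In
particular, \eqref{eq:sizes} gives $n-|S|-|T|=b-|D|\le O(\rho n)$.

As long as $|S|+|T|<n$, perform one of the following moves if possible:
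add to $S$ a new vertex with at least $\eta n$ outneighbours outside
$T_0$, or add to $T$ a new vertex with at least $\eta n$ inneighbours
outside $S_0$.  There are $O(\rho n)$ moves.  The vertices moved are no
longer regarded as typical.

At the end, each vertex of $S$ has at least $\eta n$ outneighbours
outside $T_0$, as $d\ge2\eta n$.  Each vertex outside $S$ has at least
$\eta n$ outneighbours in $T_0$.  The analogous statements hold for $T$
and inneighbours.  This proves (iii).  Property (ii) is immediate, and
(i), apart from $b\le|D|$, follows from~\eqref{eq:sizes}
and~\eqref{eq:dense}.

If the process ends with $|S|+|T|=n$, then $b=|D|$ and nothing remains
to be checked.  If it ends with $|S|+|T|>n$, then $b<|D|$ and no move
was made.  By the definition of $S$ and $T$, each vertex is then the
tail of at most $\eta n+O(\rho n)$ positive arcs and the head of at most
as many.  Thus (iv) holds.

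Suppose that it ends with $|S|+|T|<n$.  No move is available, so the
same count shows that each vertex meets at most $3\eta n$ negative arcs.
Since $|D|<b$, all four parts have size $m+O(\rho n)$.  We now use
$(C,D,A,B)$ as our partition.  This complements $S$ and $T$, and so
changes the sign of every charge.  It preserves the cyclic order and
permutes the four arc counts in (i).  Properties (i)--(iv) follow.

From here on, $w$ and $g$ refer to the new partition.  By (i)
and~\eqref{eq:sizes}, $w=\ell+O(\rho n)$, and each part has more than
$n/7$ typical vertices.

\smallskip
\noindent\emph{Step 3: a matching of positive arcs.}
Put $h=\max\{\ell-w,0\}=O(\rho n)$.  We claim that there is a set $M$ of
$h$ vertex-disjoint positive arcs.  If $b=|D|$, then $w=n$ and $h=0$.
Otherwise, let $k$ be the largest number of vertex-disjoint positive
arcs.  Every positive arc meets one of their $2k$ ends, so (iv) gives
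$g\le6\eta kn$.  By~\eqref{eq:three} and~\eqref{eq:identity},
\[
  3w\ge8d+2-\frac{56g}n\ge8d+2-336\eta k\ge3\ell-2-k.
\]
Hence $3(w+k)\ge3\ell-2$.  Since $w+k$ is an integer, $w+k\ge\ell$,
which proves the claim.

Assign to $A,B,C,D$ the respective \emph{quotas}
\[
  a-\max\{w-\ell,0\},\qquad b,\qquad c,\qquad b+h.
\]
They add up to $\ell$, and each equals $m+O(\rho n)$.  No quota exceeds
the size of its part, because $|D|-b=n-w$ is nonnegative and at least
$\ell-w$.  Our cycle will meet these quotas exactly.

\smallskip
\noindent\emph{Step 4: a short path.}
Any two distinct typical vertices are joined by a path of between two
and five cyclic arcs whose internal vertices are typical and avoid any
given set of at most $n/10$ vertices.  Indeed, we may choose the
internal vertices one by one.  Each is subject to at most two adjacency
conditions, and by (ii) these exclude at most $2\rho n$ of the more than
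$n/7$ candidates.

Start with the arcs of $M$, and add as one-vertex paths all vertices
outside $V(M)$ that are not typical or are equal to $x$.  Using (iii),
extend each of these $O(\rho n)$ paths at both ends by a neutral arc
whose new end is typical, keeping the paths disjoint.  Then join them by
paths of cyclic arcs, beginning at a new typical vertex of $A$ and
finishing at a new typical vertex of $D$.  The resulting path $P$ has
$O(\rho n)$ vertices.  It contains $x$, all vertices that are not
typical, and $M$, and its other arcs are neutral.  By~\eqref{eq:charge},
\[
  |V(P)\cap D|-|V(P)\cap B|=h.
\]

For each part $X$, let $r_X$ be its quota minus $|V(P)\cap X|$.  Then
$r_B=r_D$, and all four numbers equal $m+O(\rho n)$.  To make them
equal, we append to $P$ segments of typical vertices whose parts follow
one of these patterns:
\[
\begin{array}{l|cc}
\text{pattern}&\text{change in }r_A-r_B&\text{change in }r_C-r_B\\ \hline
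AABCD&-1&0\\
ABCDBCD&+1&0\\
ABCCD&0&-1\\
ABD&0&+1
\end{array}
\]
Every pattern preserves $r_B=r_D$, and $O(\rho n)$ segments suffice.
Each segment has exactly one arc that is not cyclic, and we choose this
arc first.  By (i) there are at least $n^2/100$ candidates.  Only
$O(\rho n^2)$ of them meet a vertex that is not typical, is already
used, or lies in $A$ without being dominated by the current end of $P$.
The other vertices of the segment are then chosen greedily by (ii).

\smallskip
\noindent\emph{Step 5: closing the cycle.}
The four numbers $r_X$ now have a common value $r>n/7$.  Choose $r$
vertices outside $P$ in each part; all of them are typical.  By (ii) and
Hall's theorem, the chosen sets have perfect matchings from $A$ to $B$,
from $B$ to $C$, and from $C$ to $D$.  Together with $P$, this gives
$r+1$ disjoint paths with $\ell$ vertices in total.  Each runs from a
typical vertex of $A$ to a typical vertex of $D$.

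Define a digraph on these paths by letting $Q$ dominate $Q'\ne Q$ when
the last vertex of $Q$ dominates the first vertex of $Q'$.  By (ii), its
minimum semidegree is at least $r-\rho n\ge(r+1)/2$.  Ghouila-Houri's
theorem gives a Hamilton cycle in it, and hence a copy of $C_\ell$
through $x$.
\end{proof}

\section{The tripartite branch}\label{sec:tripartite}

We now consider graphs in which a few vertices meet all transitive
triangles.

\begin{lemma}\label{lem:tripartite}
Let $H$ be an oriented graph with no transitive triangle and with
$\delta^0(H)>2|H|/7$.  Then $V(H)$ has a partition
$(V_t:t\in\mathbb Z/3\mathbb Z)$ such that every arc goes from some
$V_t$ to $V_{t+1}$.
\end{lemma}

\begin{proof}
Put $\delta=\delta^0(H)$ and $s=|H|-3\delta$, so that $2s<\delta$.  All
in- and outneighbourhoods are independent, and every arc $uv$ satisfies
\begin{equation}\label{eq:disjoint}
  N^+(u)\cap N^+(v)=N^-(u)\cap N^-(v)=N^+(u)\cap N^-(v)=\varnothing.
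\end{equation}
As $4\delta>|H|$, there are three pairwise adjacent vertices.  Their
outneighbourhoods $O_1,O_2,O_3$ are disjoint and cover all but at most
$s$ vertices.

An independent set $I$ with $|I|\ge\delta$ therefore meets some $O_i$.
Choose such an $i$ and call it the \emph{type} of $I$.  A vertex of
$I\cap O_i$ has no neighbour in $I\cup O_i$, so
$|I\cup O_i|\le\delta+s$ and $|O_i\setminus I|\le s$.  Since
$|O_i|>2s$, two sets of the same type intersect.

To each vertex $u$ attach the ordering $(i,j,k)$ of $\{1,2,3\}$ in which
$i$ is the type of $N^-(u)$ and $k$ is the type of $N^+(u)$.  Let $uv$
be an arc, and let $(i',j',k')$ be the ordering attached to $v$.
By~\eqref{eq:disjoint}, $k\ne k'$, $i\ne i'$, and $k\ne i'$.  Thus
$(i',j',k')=(j,k,i)$.  Let $V_t$ consist of the vertices whose ordering
has the symbol $1$ in position $-t$ modulo three.
\end{proof}

\begin{proposition}\label{prop:tripartite}
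Let $z\ge2$, $n\ge30z+45$, and $2z<\ell\le n-30z$ be integers.  Let $G$
be an oriented graph of order $n$ with $\delta^0(G)\ge\sigma_\ell(n)$.
If some set $Z$ of at most $z$ vertices meets every transitive triangle,
then each vertex $x$ of $G$ lies on a copy of $C_\ell$.
\end{proposition}

\begin{proof}
The graph $H=G-Z$ has minimum semidegree at least $n/3-z>2n/7$, so
Lemma~\ref{lem:tripartite} applies.  Each part has at least $n/3-z$
vertices, and therefore at most $n/3+2z$.  Hence a vertex of $H$ is
nonadjacent to at most $3z$ vertices in each of the other two parts.

Choose $\ell'\in\{2z+1,2z+2,2z+3\}$ with $\ell'\equiv\ell\pmod3$.  Then
$\ell'\le\ell$ and $\sigma_{\ell'}(n)=\sigma_\ell(n)$.
Theorem~\ref{thm:short} gives a copy of $C_{\ell'}$ through $x$.  At
most $2z$ of its arcs meet $Z$, so one of them, say $uv$, lies in $H$.

Replace $uv$ by a path $uu_1u_2u_3v$ in $H$ with one new vertex in each
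part, and repeat until the length is $\ell$.  Before each such step, the
cycle has at most $\ell'+(\ell-3-\ell')/3$ vertices in each part.  Each
new vertex is subject to at most two adjacency conditions, so the number
of choices for it is at least
\[
  \frac n3-z-6z-\frac{\ell+2\ell'}3+1
  \ge\frac{n-\ell-25z-6}3+1\ge1.\qedhere
\]
\end{proof}

\section{The long-path branch and the main theorem}\label{sec:main}

The next proposition underlies both Theorem~\ref{thm:main} and
Theorem~\ref{thm:circ}.

\begin{proposition}\label{prop:long}
Let $0<\alpha\le1/4$, let $K=K(\alpha)$ be as in
Lemma~\ref{lem:reservoir}, and let $n$ be sufficiently large.  Let $G$
be an oriented graph of order $n$ with
$d=\delta^0(G)\ge(1/4+\alpha)n$, let $x\in V(G)$, and let $\ell$ be an
integer with
\[
  (K+1)^2\le\ell\le\min\left\{n,\frac{8d+4}3\right\}.
\]
Then $x$ lies on a cycle of length at least $\ell$.  If $G-x$ has $K$
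vertex-disjoint transitive triangles, then $x$ lies on a copy of
$C_\ell$.
\end{proposition}

\begin{proof}
Put $\mu=\min\{\mu_0,\lambda_0/2,\alpha/100\}$.  By
Proposition~\ref{prop:four}, we are done whenever we find a four-part
partition of $G$ satisfying~\eqref{eq:extremal}.

\smallskip
\noindent\emph{Case 1: $\ell>(1-3\mu)n$.}
Let $H$ be an induced subgraph of order $\ell$ containing $x$.  Then
$\delta^0(H)\ge d-3\mu n\ge\ell/4$, and we may assume that $H$ is not
Hamiltonian.  By Theorem~\ref{thm:KOT}, it is not a robust
$(\mu^2,2\mu)$-outexpander.  Let $S$ be a set witnessing this, and put
$T=V(H)\setminus RN^+_{\mu^2}(S)$.  Then
\[
  e(S,T)\le\mu^2n^2,\qquad |S|+|T|>(1-\mu^2)\ell,\qquad
  |S|,|T|\ge(2\mu-\mu^2)\ell\ge\mu n.
\]
The four-part partition of $G$ determined by $S$ and $T$ has
$g\le\mu^2n^2$ and $w=2n-|S|-|T|\le\ell+7\mu n$.

Suppose that $|D|<\mu n$.  Then $b=w-n+|D|<8\mu n$ and
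$|S|+|T|<(1+\mu)n$.  Every vertex lies in $S\cup B\cup T$.  Averaging
outdegrees over $S$ and indegrees over $T$ therefore gives
\[
  d\le\frac{|S|}2+b+\mu n,\qquad d\le\frac{|T|}2+b+\mu n.
\]
Adding these, we get $d\le n/4+10\mu n$, a contradiction.
So~\eqref{eq:extremal} holds.

\smallskip
\noindent\emph{Case 2: $\ell\le(1-3\mu)n$.}
Take $R$ from Lemma~\ref{lem:reservoir} with $\theta=\mu/2$.  Fix $K$
disjoint transitive triangles in $G-x$ if they exist, and fix none
otherwise.  Let $Z$ consist of $R$, the vertex $x$, and the vertices of
the fixed triangles, so that $|Z|\le\mu n$.  Put $L=\ell+\mu n$ and
$k=\lceil\sqrt n\,\rceil$.  Starting from $G-Z$, repeatedly delete the
arcs of a cycle packing that covers at least $L$ vertices.

Suppose that this process stops after fewer than $k$ rounds, leaving a
graph $H$ with $p(H)<L$.  We have $L\le|H|-\mu n$.  Moreover,
$3d-\ell\ge(d-4)/3\ge n/13$, and so
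\[
  3\delta^0(H)\ge3(d-\mu n-k)\ge L.
\]
Lemma~\ref{lem:dual} gives a four-part partition of $H$ with no positive
arc and with weight less than $L$.  In it, $|D|\ge|H|-L\ge\mu n$.  Add
$Z$ to $B$.  The resulting partition of $G$ has weight at most
$\ell+3\mu n$.  Its positive arcs all belong to the deleted packings, so
there are at most $kn\le\mu^2n^2$ of them.  Thus~\eqref{eq:extremal}
holds.

Suppose instead that the process lasts for $k$ rounds.  Apply
Lemma~\ref{lem:paths} with $\varepsilon=\alpha\mu/(8K)$.  We obtain at
most $\varepsilon n$ disjoint paths in $G-Z$ covering at least $\ell$
vertices.  List first the vertex $x$, then the paths of length two in
the fixed triangles, and then these paths.  Using
Lemma~\ref{lem:reservoir}, join the members of the list in order into a
single path.  Keep its first $\ell$ vertices, and use the lemma once
more to join the last of them to $x$.  All these connections can be
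made, because the number of vertices of $R$ to be avoided never exceeds
\[
  3K+1+K(\varepsilon n+K)\le\frac{\alpha\mu n}4=\frac{\alpha\theta n}2.
\]

We now have a cycle through $x$ of length $\ell+j$, where $0\le j<K$.
Since $\ell\ge1+K(K+2)$, it contains the paths of length two in all the
fixed triangles.  If there are $K$ fixed triangles, omit the middle
vertices of $j$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\delta^0(G)$, $K=K(1/12)$, and $z=3K$, and let $n$ be
sufficiently large.  The hypothesis gives $d\ge n/3$ and
$\ell\le(8d+4)/3$.  By Theorem~\ref{thm:short}, we may assume that
$\ell>\max\{(K+1)^2,2z\}$.

Fix a vertex $x$.  If $G-x$ has $K$ disjoint transitive triangles, apply
Proposition~\ref{prop:long} with $\alpha=1/12$.  Otherwise, let $Z$
consist of $x$ and the vertices of a maximal family of disjoint
transitive triangles in $G-x$.  Then $|Z|\le z$, and $G-Z$ has no
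transitive triangle.  Lemma~\ref{lem:tripartite} applies to $G-Z$ and
shows that $\delta^0(G-Z)\le n/3$.  Hence $d\le n/3+z$, and
\[
  \ell\le\frac{8n}9+\frac{8z+4}3\le n-30z.
\]
Proposition~\ref{prop:tripartite} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
As $d<n/2$, we may assume that $\alpha\le1/4$.  Note that
$\lceil(8d+2)/3\rceil=\lfloor(8d+4)/3\rfloor$, and apply
Proposition~\ref{prop:long} with
$\ell=\min\{n,\lfloor(8d+4)/3\rfloor\}$.
\end{proof}

For the explicit bound, we set aside a few return paths before the long
path is chosen.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We have $n\ge234$.  Fix a vertex $x$.  If $G-x$ does not have two
disjoint transitive triangles, apply Proposition~\ref{prop:tripartite}
with $z=4$.  Otherwise fix two such triangles.  Two applications of
Lemma~\ref{lem:lyu}, with $r=15$, give a path $P$ of length at most $14$
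that starts at $x$ and contains the paths of length two in both
triangles.

Put $U=V(G)\setminus V(P)$.  Since $n\ge15|V(P)|$, every vertex has at
least $n/3-|V(P)|\ge2|U|/7$ outneighbours in $U$.  Choose eleven
vertices of $U$ independently and uniformly.  The expected number of
vertices that dominate none of them is at most $(5/7)^{11}n<n/30$.  So
there is a set $Y\subseteq U$ with $|Y|\le11$ such that fewer than
$n/30$ vertices have no outneighbour in $Y$.  For each $y\in Y$,
Lemma~\ref{lem:lyu} gives a $y$--$x$ path $Q_y$ of length $3$, $4$, or
$5$ that meets $P$ only in $x$.

Let $W$ consist of the vertices with no outneighbour in $Y$ and the
vertices of the paths $Q_y-x$.  Then $|W|\le n/30+55$, and
\[
  \frac n3-|W|-(\ell-5)\ge\frac{3n}{10}-\ell-50\ge1.
\]
We can therefore extend $P$ greedily, by vertices outside $W$, to a path
of length $\ell-4\ge15$.  Its last vertex is not in $W$, and so
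dominates some $y\in Y$.  Following $Q_y$ closes a cycle of length
$\ell$, $\ell+1$, or $\ell+2$.  The two triangles allow us to shorten it
to length $\ell$.
\end{proof}

For the lower bound we use H\"aggkvist's construction~\cite{Hag} (see
also~\cite[Section~3]{KKOexact}), with one independent part enlarged.

\begin{proposition}\label{prop:construction}
For all integers $d\ge2$ and $n\ge(8d+2)/3$, there is an oriented graph
of order $n$ and minimum semidegree $d$ in which every cycle has length
at most $\lceil(8d+2)/3\rceil$.
\end{proposition}

\begin{proof}
Take disjoint sets $A,B,C,D$ of sizes
\[
  a=d-\left\lceil\frac b2\right\rceil,\qquad
  b=\left\lceil\frac{2d+2}3\right\rceil,\qquad
  c=d-\left\lfloor\frac b2\right\rfloor,\qquad
  |D|=n-2d\ge b.
\]
From $3b\ge2d+2$ and $b\le d$ we get $c\ge a\ge2(d-b)+1\ge1$.  So we may
place on $A$ and on $C$ tournaments of minimum semidegree at least
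$d-b$.  Add all arcs from $A$ to $B$, from $B$ to $C$, from $C$ to $D$,
and from $D$ to $A$.  Identify $B$ with $\mathbb Z/b\mathbb Z$, and
label the vertices of $D$ by elements of this group, using every label.
A vertex with label $i$ dominates $i+1,\dots,i+\lceil b/2\rceil$ and is
dominated by the rest of $B$.

Vertices of $A\cup C$ have both degrees at least $(d-b)+b=d$.  Since
$a+\lceil b/2\rceil=c+\lfloor b/2\rfloor=d$, vertices of $B$ have both
degrees at least $d$, and vertices of $D$ have both degrees equal to
$d$.  The partition has no positive arc.  By~\eqref{eq:charge}, no cycle
is longer than $w=2d+b=\lceil(8d+2)/3\rceil$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:threshold} and~\ref{cor:gamma}]
Theorem~\ref{thm:main} is the upper bound in
Corollary~\ref{cor:threshold}.  The inequality
$\tau^v_\ell(n)\ge\sigma_\ell(n)$ comes from two examples in~\cite{KKO}.
The balanced blow-up of $C_3$ on $n$ vertices has minimum semidegree
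$\lfloor n/3\rfloor$, and all its cycle lengths are multiples of three.
For $3\mid\ell$, take the balanced blow-up on $n-1$ vertices, and add a
vertex that is dominated by one part and dominates the next.  The
minimum semidegree is $\lceil n/3\rceil-1$, and all cycles through the
new vertex have length $1$ modulo three.

Suppose that $\lceil(3\ell-4)/8\rceil>\sigma_\ell(n)$, and put
$d=\lceil(3\ell-4)/8\rceil-1$.  Then $d\ge2$ and $8d\le3\ell-5$, so
$\lceil(8d+2)/3\rceil\le\ell-1$.  Proposition~\ref{prop:construction}
gives an oriented graph of order $n$ and minimum semidegree $d$ with no
copy of $C_\ell$.  This proves Corollary~\ref{cor:threshold}.

For $n\ge\max\{n_0,3q\}$, it follows that
$\tau^v_{3q}(n)=\lceil n/3\rceil$ exactly when
$\lceil n/3\rceil\ge\lceil(9q-4)/8\rceil$.  This is equivalent to
$n\ge3\lceil(9q-4)/8\rceil-2$, and it holds whenever $n\ge27q/8$.  Both
assertions of Corollary~\ref{cor:gamma} follow.
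\end{proof}

\begin{remark}
We do not know whether the hypothesis $n\ge n_0$ can be dropped from
Theorem~\ref{thm:main}.  Already for $\ell=n$, this asks for the
Hamiltonicity bound $\lceil(3n-4)/8\rceil$ at small orders, whereas
\cite{KKOexact} proves it only for large $n$.  For $n<n_0$, the present
paper gives only Theorem~\ref{thm:explicit}.  In particular, it does not
improve Lyu's explicit order bounds for $2\le q\le6$.
\end{remark}

\end{document}
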